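\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\TT{\widehat{\mathbb T}}
\def\CF{{\cal F}}
\def\CG{{\cal G}}
\def\CO{{\cal O}}
\def\CU{{\cal U}}
\def\g{{\mathfrak g}}
\def\fu{{\mathfrak u}}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\la{\lambda}
\def\La{\Lambda}
\def\ph{\varphi}
\def\eps{\varepsilon}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Cl{\operatorname{Cl}}
\def\diag{\operatorname{diag}}
\def\GL{\operatorname{GL}}
\def\MT{\operatorname{MT}}
\def\SL{\operatorname{SL}}
\def\tr{\operatorname{tr}}
\def\prf{\noindent{\bf Proof: }}
\def\qed{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

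\begin{document}

\title{Class functions, Mumford--Tate groups, and Hecke operators on loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
An automorphism of the relative completion of $\SL_2(\Z)$ which fixes all class functions is shown to be inner.
This proves a conjecture of Hain: the class functions have the same Mumford--Tate group as the full coordinate ring.
Hain's two questions on the Hecke action are answered in the negative.
The commutant of the Hecke and Adams operators contains an infinite dimensional torus which meets the Mumford--Tate group trivially.
The action of the Hecke algebra on loops is not faithful, and its kernel is determined.

\section*{Introduction}

Iterated integrals of modular forms were studied by Manin \cite{Manin} as a noncommutative version of modular symbols.
They are functions on the relative completion $\CG$ of $\SL_2(\Z)$, whose coordinate ring $\CO(\CG)$ carries a mixed Hodge structure \cite{HainRel,HainMod}.
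The periods of this structure include Brown's multiple modular values, among them non-critical $L$-values of cusp forms \cite{Brown}.
One goal of Brown's program is to understand its Mumford--Tate group.

Manin asked for a Hecke theory of iterated integrals.
The difficulty is that correspondences do not respect base points.
A partial solution in weight two is due to Ichikawa \cite{Ich}.
Hain \cite{Hain} removed the base point by passing to the subring $\Cl(\CG)\subset\CO(\CG)$ of class functions.
He defined a noncommutative Hecke algebra $\TT$ which acts on free loops in the modular curve, and showed that the dual action on $\Cl(\CG)$ respects the mixed Hodge structure.
The introduction of \cite{Hain} poses three problems.
\begin{enumerate}[\rm (1)]
\item Is the map of Mumford--Tate groups $\MT_{\CO(\CG)}\to\MT_{\Cl(\CG)}$ an isomorphism?
\item Is $\MT_{\Cl(\CG)}$ the group of all automorphisms of $\Cl(\CG)$ which commute with the Hecke and Adams operators?
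\item Does $\TT$ act faithfully on loops?
\end{enumerate}
The first asks whether anything is lost in the passage to the ring on which the Hecke operators act.
Hain offers a positive answer as an optimistic conjecture.
His evidence is the corresponding statement for unipotent fundamental groups of affine curves, which is known for the unipotent radicals of the Mumford--Tate groups by \cite{HainGold} and work of Kawazumi and Kuno.

In the first part of this paper we prove the conjecture (Theorem \ref{thmMT}).
Thus the class functions generate the same tannakian category of mixed Hodge structures as all of $\CO(\CG)$.
The main step is Theorem \ref{thmInner}, which says that an automorphism of $\CG$ fixing $\Cl(\CG)$ is inner.
It is an analogue of Grossman's theorem on free groups \cite{Gro}.
The remaining inner automorphisms are excluded by computing the normalizer of the monodromy at the cusp, as in Belyi's normalization of the Galois action on the fundamental group of the thrice punctured line.

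The second part treats the Hecke operators.
The answer to (2) is negative, even for identity components: the Eisenstein series of different weights can be rescaled independently without disturbing the Hecke action (Theorem \ref{thmComm}).
The answer to (3) is negative as well.
We describe the kernel by an explicit list of tridiagonal matrices (Theorem \ref{thmRel}) and show that at each prime infinitely many relations are needed (Theorem \ref{thmFP}).

\section{Class functions}
\subsection{Generalities}\label{secGen}
Let $\Ga=\SL_2(\Z)$, $K=\SL_2(\widehat\Z)$ and $R=\SL_2\times K$.
We view $R$ as a proreductive group over $\Q$, in which $\Ga$ is Zariski dense.
The \emph{relative completion} $\CG$ is the Tannaka group of the category of those finite dimensional $\Q[\Ga]$-modules whose composition factors come from $R$.
It contains $\Ga$ as a Zariski dense subgroup and is an extension of $R$ by a prounipotent group $\CU$.
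We write $\g$ and $\fu$ for the Lie algebras.
For any affine group scheme $G$, let $\Cl(G)\subset\CO(G)$ be the ring of conjugation invariant functions.

Let $N\ge3$.
On replacing $K$ by $\SL_2(\Z/N)$ one gets a quotient $\CG^{(N)}$ of $\CG$, and $\CG$ is the projective limit of these.
The identity component $\CG_N$ of $\CG^{(N)}$ is the completion of the principal congruence subgroup $\Ga(N)$ relative to $\SL_2$.
Let $\CU_N$ be its unipotent radical, and let $S^m$ be the $m$-th symmetric power of the standard representation of $\SL_2$.
We shall use the following facts, see \cite{HainRel,HainMod,Hain}.
The Lie algebras $\fu_N$ of $\CU_N$ and $\fu$ of $\CU$ are free pronilpotent, and
\begin{equation}\label{eqH1}
H^1(\fu_N)\cong\bigoplus_{m\ge0}H^1(\Ga(N),S^m)\otimes(S^m)^*,\qquad
H^1(\fu)=\varinjlim_N H^1(\fu_N).
\end{equation}
Throughout, $k$ denotes an algebraically closed field of characteristic zero.
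Over $k$, Levi subgroups of proalgebraic groups exist and are conjugate \cite{HM}.

\begin{lemma}\label{lemArtin}
Let a finite group $\Phi$ act on an integral domain $C$.
An automorphism of $C$ which fixes $C^\Phi$ pointwise is given by an element of $\Phi$.
\end{lemma}

\prf
The fraction field of $C^\Phi$ is the fixed field of $\Phi$ in the fraction field of $C$.
So the claim is Artin's theorem of Galois theory.
\qed

\subsection{The cusp}
Let $\sigma=\smat1101$ and let
$$
\sigma=\sigma_s\exp(\nu),\qquad \nu\in\g,
$$
be its Jordan decomposition in $\CG$.
The image of $\sigma_s$ in $R$ is $(1,\sigma)$, and the image of $\nu$ in ${\mathfrak{sl}}_2$ is $\nu_0=\smat0100$.
We use the same letters for the images in $\CG^{(N)}$, where $\sigma_s^N=1$ and $\sigma^N=\exp(N\nu)$.

The group $\Ga(N)$ is the fundamental group of a surface with at least four punctures.
So it is free, and $\sigma^N$ belongs to a free basis.
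The only relation in $H_1(\Ga(N),k)$ among the loops around the punctures is that their sum vanishes.
In particular, two different ones are linearly independent.
The map $\Ga(N)\to H_1(\Ga(N),\Q)$ extends to $\CG_N$ and induces a map on its Lie algebra.

\begin{proposition}\label{propCusp}
Let $g\in\CG^{(N)}(k)$ and $a\in k^\times$.
\begin{enumerate}[\rm (a)]
\item If $a\Ad(g)\nu$ and $\nu$ have the same image in $H_1(\Ga(N),k)$, then $a=1$ and $g\in\pm\sigma^\Z\,\CG_N(k)$.
\item If $a\Ad(g)\nu=\nu$, then $g=\pm\sigma_s^j\exp(x\nu)$ with $j\in\Z$ and $x\in k$.
\item If $g$ centralizes $\CG_N$, then $g=\pm1$.
\end{enumerate}
Here $-1$ denotes the central element of $\Ga$.
\end{proposition}

\prf
(a) Write $g=\ga g_0$ with $\ga\in\Ga$ and $g_0\in\CG_N(k)$.
The image of $N\Ad(g)\nu$ is the class of $\ga\sigma^N\ga^{-1}$, which is the loop around the cusp $\ga\infty$.
Hence this cusp is $\Ga(N)$-equivalent to $\infty$, and $a=1$.
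It follows that $\ga\in\pm\sigma^\Z\,\Ga(N)$.

(b) By (a) we may assume that $g$ lies in $\CG_N(k)$ and commutes with $\tau=\sigma^N$.
Let $E$ be a representation of $\CG_N$ over $\Q$ of finite dimension $n$, and let $v\in E$ be fixed by $\tau$.
We claim that $gv=v$.

Choose a homomorphism $\chi:\Ga(N)\to\Z$ with $\chi(\tau)=1$, and let $\ga\in\Ga(N)$ act on $E'=E[x]/(x^{n+1})$ by $(1+x)^{\chi(\ga)}\ga$.
Then $E'$ is a representation of $\CG_N$, and the constant term is an equivariant surjection $E'\to E$.
If $\sum v_ix^i$ is fixed by $\tau$, then $v_{i-1}=(\tau^{-1}-1)v_i$ for $1\le i\le n$.
As $\tau$ is unipotent on $E$, this gives
$$
v_0=(\tau^{-1}-1)^nv_n=0.
$$
So the $\tau$-invariants of $E'$ map to zero in $E$.

Since $\tau$ belongs to a free basis, the cocycle $\ga\mapsto\ga v-v$ lifts to a cocycle $c:\Ga(N)\to E'$ with $c(\tau)=0$.
It defines an extension of the trivial module by $E'$ and therefore extends to $\CG_N$.
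We have $c(g)=c(g\tau)=c(\tau g)=\tau c(g)$.
Hence the image $gv-v$ of $c(g)$ vanishes, as claimed.

In any algebraic quotient of $\CG_N$, the image of the group $\exp(\G_a\nu)$ is the stabilizer of a line in some representation, by Chevalley's theorem.
Being unipotent, it is the stabilizer of a vector.
So in every such quotient $g$ has the form $\exp(x\nu)$.
For quotients which lie over $\SL_2$, the number $x$ is determined by the image of $g$ in $\SL_2$.
This proves (b).

(c) Write $g$ as in (b).
Its image in $\SL_2$ is central, so $x=0$.
The conjugate of $g$ by $\smat0{-1}10$ also centralizes $\CG_N$.
Applying (a) to it, we see that $\sigma^j$ is lower triangular modulo $N$.
So $\sigma_s^j=1$.
\qed

\subsection{Free prounipotent groups}
Let $V$ be a projective limit of finite dimensional $k$-vector spaces, with continuous dual $V^\vee$.
Let $A=\prod_{n\ge0}A_n$ be the completed tensor algebra of $V$, so that $A_n$ is the dual of $(V^\vee)^{\otimes n}$.
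We write $y_n$ for the component in $A_n$ of $y\in A$.
Let $\Delta$ be the coproduct for which $V$ is primitive.
The free prounipotent group $U$ on $V$ consists of the group-like elements of $A$.
These span a dense subspace, and $\CO(U)$ is the continuous dual of $A$.

For $n\ge1$ and $y\in A_n$, let $|y|$ be the sum of the $n$ cyclic permutations of $y$.
A function on $U$ is a class function if and only if it vanishes on the commutators of $A$.
So $\Cl(U)$ is spanned by the constants and the functions
$$
u\mapsto\langle\omega,|u_n|\rangle,\qquad n\ge1,\quad\omega\in(V^\vee)^{\otimes n}.
$$
For finite dimensional $V$, arguments like the following one are familiar from the theory of the Goldman Lie algebra, see the appendix of \cite{AKKN}.

\begin{proposition}\label{propFree}
Let $\dim V\ge3$.
Then $U$ has trivial center, and every automorphism $\ph$ of $U$ which fixes $\Cl(U)$ pointwise is inner.
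\end{proposition}

\prf
We start with three observations.

(i) \emph{Let $0\ne v\in V$ and $y\in A_m$, $m\ge1$.
If $|v^ny|=0$ for some $n\ge m$, then $\langle\xi_1\otimes\dots\otimes\xi_m,y\rangle=0$ whenever $\xi_1(v)=\xi_m(v)=0$.}

To see this, choose $\zeta\in V^\vee$ with $\zeta(v)=1$ and pair $|v^ny|$ with $\zeta^{\otimes n}\otimes\xi_1\otimes\dots\otimes\xi_m$.
A cyclic permutation contributes only if both $\xi_1$ and $\xi_m$ meet the block $y$.
Since $n\ge m$, this holds only for the identity.

(ii) \emph{Let $\delta:V^\vee\times V^\vee\to V^\vee$ be bilinear with $\delta(\xi,\eta)\in k\xi+k\eta$ for all $\xi,\eta$.
Then $\delta(\xi,\eta)=\alpha(\xi)\eta+\beta(\eta)\xi$ with unique linear forms $\alpha$ and $\beta$.}

For $\xi\ne0$ the map $\delta(\xi,\cdot)$ induces an endomorphism of $V^\vee/k\xi$ which preserves every line.
So it is a scalar $\alpha(\xi)$.
Put $\alpha(0)=0$.
Given $\xi$ and $\xi'$, we evaluate at some $\eta\notin k\xi+k\xi'$ and find that $\alpha$ is linear on $k\xi+k\xi'$.
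For fixed $\eta$, the endomorphism $\xi\mapsto\delta(\xi,\eta)-\alpha(\xi)\eta$ again preserves every line, so it is a scalar $\beta(\eta)$.
Linearity of $\beta$ and uniqueness are clear.

(iii) \emph{If $y\in A_m$, $m\ge1$, commutes with $V$, then $y=0$.}

Given $\xi_1,\dots,\xi_m$, choose $v$ and $\zeta$ with $\xi_1(v)=0$ and $\zeta(v)=1$.
Pairing $yv=vy$ with $\xi_1\otimes\dots\otimes\xi_m\otimes\zeta$ gives the claim.
In particular, $U$ has trivial center.

Now extend $\ph$ to a continuous automorphism of $A$.
By assumption,
\begin{equation}\label{eqCyc}
|\ph(y)_n|=|y_n|\qquad\text{for all }y\in A,\ n\ge1.
\end{equation}
The case $n=1$ shows that the linear part of $\ph$ is the identity.
Suppose that for some $d\ge1$ and all $v\in V$ we have
$$
\ph(v)=v+Dv+\text{terms of higher degree},\qquad Dv\in A_{d+1}.
$$
Applying (\ref{eqCyc}) to $y=v^{n+1}$ in degree $n+1+d$, we get $|v^nDv|=0$ for every $n$.
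For $\omega\in(V^\vee)^{\otimes(d-1)}$ let $\delta_\omega(\xi,\eta)\in V^\vee$ be the functional $v\mapsto\langle\xi\otimes\omega\otimes\eta,Dv\rangle$.
By (i) it vanishes on $\ker\xi\cap\ker\eta$, so it lies in $k\xi+k\eta$.
The forms $\alpha$ and $\beta$ given by (ii) depend linearly on $\omega$.
This means that there are $z,z'\in A_d$ with
$$
Dv=zv+vz'\qquad\text{for all }v\in V.
$$
Then $|v^{n+1}(z+z')|=0$ for all $v$ and $n$.
Any two functionals have a common zero $v\ne0$, so (i) gives $z'=-z$.

We show that $z$ is primitive.
As $[z,v]=Dv$ is primitive, the element $y=\Delta z-z\otimes1-1\otimes z$ commutes with $v\otimes1+1\otimes v$ for every $v\in V$.
Its components have bidegrees $(i,d-i)$ with $0<i<d$.
If $y\ne0$, the nonzero component with the largest $i$ commutes with every $v\otimes1$, which contradicts (iii).

So $\exp(z)\in U$.
Composing $\ph$ with the conjugation by $\exp(-z)$ allows us to replace $d$ by $d+1$.
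The product of the conjugating elements converges in $U$, and the proposition follows.
\qed

\subsection{Automorphisms which fix the class functions}
We first treat the identity component at a finite level.
The class functions used in the proof are twisted cyclic words.
Similar functions are constructed in \cite{Hain}.

\begin{proposition}\label{propConn}
An automorphism $\ph$ of $\CG_N$ over $k$ which fixes $\Cl(\CG_N)$ pointwise is inner.
\end{proposition}

\prf
We are free to compose $\ph$ with inner automorphisms.
Choose a Levi decomposition $\CG_N=U\rtimes S$ with $U=\CU_N$ and $S=\SL_2$.
Levi subgroups are conjugate and all automorphisms of $\SL_2$ are inner, so we may assume that $\ph$ is the identity on $S$.
Then $\ph$ restricts to an $S$-equivariant automorphism of $U$.
Since $S$ is reductive, $U$ is the free prounipotent group on an $S$-stable subspace $V\subset\fu_N$.
By (\ref{eqH1}) we have $\dim V\ge3$.

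Fix $n\ge1$ and a finite dimensional quotient $V'$ of the $S$-module $V$.
Put $E=(V')^{\otimes n}$.
For $y\in A$ let $\bar y$ be the image of $y_n$ in $E$.
Let $d$ be an upper bound for the weights of $E$.
For $s\in S$ define endomorphisms of $E$ by
\begin{align*}
\rho_s(v_1\otimes\dots\otimes v_n)&=v_2\otimes\dots\otimes v_n\otimes sv_1,\\
P_s&=\prod_{j=1}^d\left(s+s^{-1}-\tr(s^j)\right),
\end{align*}
where the trace is taken in the standard representation.
These commute, and $\rho_s^n=s$.
Let $\pi$ be the projection of $E$ onto the weight space $E_0$ of weight zero.
For $s=\diag(t,t^{-1})$ we have
\begin{equation}\label{eqP}
P_s=\prod_{j=1}^d(2-t^j-t^{-j})\cdot\pi.
\end{equation}
So $P_s(1-s)=0$ for diagonal $s$, and by conjugation and density for all $s$.
Therefore
$$
\Theta_s=(1+\rho_s+\dots+\rho_s^{n-1})P_s
$$
satisfies $\Theta_s\rho_s=\Theta_s$.
Moving one letter at a time, we get
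$\Theta_s(\overline{xy})=\Theta_s(\overline{y\,s(x)})$ for all $x,y\in A$.
Conjugation by $x\in U$ maps $us\in\CG_N$ to $xu\,s(x)^{-1}\,s$.
It follows that the map
$$
\CG_N\to E,\qquad us\mapsto\Theta_s(\bar u),
$$
is invariant under conjugation by $U$.
It is also equivariant under conjugation by $S$.
Hence for every $m\ge0$ and every $S$-homomorphism $q:{\mathfrak{sl}}_2^{\otimes m}\to E^*$, the function
$$
us\ \mapsto\ \left\langle q\left((s-s^{-1})^{\otimes m}\right),\Theta_s(\bar u)\right\rangle
$$
lies in $\Cl(\CG_N)$ and is fixed by $\ph$.

Let $s=\diag(t,t^{-1})$, where $t$ is not a root of unity.
The tensor $(s-s^{-1})^{\otimes m}$ projects to a nonzero vector of weight zero in $S^{2m}$.
So the vectors $q((s-s^{-1})^{\otimes m})$ span the dual of $E_0$.
As $\Theta_s$ takes values in $E_0$, we conclude from (\ref{eqP}) that
$$
\pi\,(1+\rho_s+\dots+\rho_s^{n-1})\left(\overline{\ph(u)}-\bar u\right)=0\qquad\text{for all }u\in U.
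$$
The left hand side is a Laurent polynomial in $t$, so it also vanishes at $t=1$.
Thus the span of the vectors $|\overline{\ph(u)}|-|\bar u|$ is an $S$-submodule of $E$ in which the weight zero does not occur.
The central element $-1_S$ of $S$ acts on it by $-1$.

Since $n$ and $V'$ were arbitrary, $\ph$ fixes every class function on $U$ which is invariant under $-1_S$.
By Lemma \ref{lemArtin} we may assume, after conjugating by $-1_S$ if necessary, that $\ph$ fixes all of $\Cl(U)$.
By Proposition \ref{propFree} it acts on $U$ as conjugation by a unique element $u_0\in U$.
By uniqueness, $u_0$ commutes with $S$.
So $\ph$ is conjugation by $u_0$ on all of $\CG_N$.
\qed

\begin{theorem}\label{thmInner}
An automorphism $\ph$ of $\CG$ over $k$ which fixes $\Cl(\CG)$ pointwise is conjugation by an element of $\CG(k)$.
\end{theorem}

\prf
Characters are class functions, so twisting by $\ph$ does not change the composition factors of a representation.
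The representations of $\CG^{(N)}$ are those whose composition factors come from $\SL_2\times\SL_2(\Z/N)$.
Hence $\ph$ induces an automorphism $\ph_N$ of $\CG^{(N)}$, which fixes $\Cl(\CG^{(N)})$.

The group $\SL_2(\Z/N)$ acts on the integral domain $\Cl(\CG_N)$.
An invariant function, extended by zero, is a class function on $\CG^{(N)}$.
By Lemma \ref{lemArtin} and Proposition \ref{propConn}, we can compose $\ph_N$ with an inner automorphism to get an automorphism $\psi$ which is the identity on $\CG_N$.
For $g\in\CG^{(N)}(k)$ the element $g^{-1}\psi(g)$ then centralizes $\CG_N$.
By Proposition \ref{propCusp} (c) we have $\psi(g)=\pm g$, where the sign is constant on each component.
The trace of the standard representation is fixed by $\psi$ and does not vanish identically on any component.
So $\psi$ is the identity and $\ph_N$ is inner.

By the same proposition, exactly two elements of $\CG^{(N)}(k)$ induce $\ph_N$.
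As $N$ varies, these finite sets have a nonempty projective limit, and any element of the limit induces $\ph$.
\qed

\subsection{Mumford--Tate groups}
For each $z$ in the upper half plane, $\CO(\CG)$ carries an ind-mixed Hodge structure $(W,F_z)$ which is compatible with the Hopf algebra operations.
These form a direct limit of admissible variations on the modular curve, with monodromy given by conjugation.
As in \cite{Hain} and \cite{Brown}, we use the tangential base point $\partial/\partial q$.
This means that $\CO(\CG)$ is given the limit mixed Hodge structure $(M,F)$ with respect to $q=e^{2\pi iz}$, where $M$ is the weight filtration of $\ad\nu$ relative to $W$.
The subring $\Cl(\CG)$ is a Hodge substructure.
We need the following properties, see \cite{HainMod} and \cite[Part 3]{Hain}.
\begin{enumerate}[\rm (H1)]
\item The line $\Q\nu\subset\g$ is a Hodge substructure, isomorphic to $\Q(1)$.
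Conjugation by $\sigma_s$, the semisimple part of the monodromy, preserves $W$, $M$ and $F$.
\item We have $W_{-1}\CO(\CG)=0$ and $W_0\CO(\CG)=\CO(R)$.
The limit structure is trivial on $\CO(K)$.
On $\CO(\SL_2)$ it is induced by the split structure $\Q(0)\oplus\Q(1)$ on the standard representation.
\end{enumerate}
For an ind-mixed Hodge structure $H$, the \emph{Mumford--Tate group} $\MT_H$ is the Tannaka group of the category generated by the finite dimensional substructures of $H$.
The group $\MT_{\CO(\CG)}$ acts faithfully on $\CG$ by group automorphisms, and $\MT_{\Cl(\CG)}$ is a quotient of it.

\begin{theorem}\label{thmMT}
The homomorphism
$$
\MT_{\CO(\CG)}\ \to\ \MT_{\Cl(\CG)}
$$
is an isomorphism.
Equivalently, $\Cl(\CG)$ and $\CO(\CG)$ generate the same tannakian category of mixed Hodge structures.
\end{theorem}

\prf
In characteristic zero it suffices to show that every complex point $\ph$ of the kernel is trivial.
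By Theorem \ref{thmInner}, $\ph$ is conjugation by some $g\in\CG(\C)$.
By (H1) it preserves the line $\C\nu$.
So by Proposition \ref{propCusp} (b) the image of $g$ in $\CG^{(N)}$ has the form $\pm\sigma_s^j\exp(x\nu)$.
On $\SL_2$, the automorphism $\ph$ therefore induces conjugation by $\smat1x01$.
By (H2) it acts there through a torus, so $x=0$.
On $\SL_2(\Z/N)$ it induces conjugation by $\sigma^j$, which is trivial by (H2).
So $N$ divides $j$.
Hence $\ph$ is trivial on $\CG^{(N)}$ for every $N$.
\qed

{\bf Remark.}
The base point matters.
At $\la\,\partial/\partial q$ the Kummer extension of $\la\in\C^\times$ occurs in $\CO(\SL_2)$.
The Hodge structure on $\Cl(\CG)$ is independent of the base point \cite{Hain}, and the category it generates has only countably many isomorphism classes.
So the statement of the theorem fails at $\la\,\partial/\partial q$ for all but countably many $\la$.

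\section{Hecke operators}
\subsection{Generalities}
We restate the definitions of \cite{Hain} in terms of lattices.
Let $\Z\la(\Ga)$ be the free abelian group on the conjugacy classes of $\Ga$, that is, on the free loops in the modular curve.
Let $X$ be the set of homothety classes of lattices in $\Q^2$.
It is the restricted product of the vertex sets $X_p$ of the Bruhat--Tits trees.
Two points of $X$ are \emph{$p$-neighbors} if they are adjacent in $X_p$ and agree at all other primes.

If $\ga\in\SL_2(\Q)$ fixes $v\in X$, then the matrix of $\ga$ in a positively oriented basis of a lattice in the class $v$ defines a conjugacy class $[v,\ga]$ of $\Ga$.
One has $[v,\ga]=[v',\ga']$ if and only if $v'=gv$ and $\ga'=g\ga g^{-1}$ for some $g\in\GL_2(\Q)^+$.
Hain's operators on $\Z\la(\Ga)$ are
$$
T_p[v,\ga]=\sum_w[w,\ga^{n(w)}],\qquad
(e_p+1)[v,\ga]=\sum_w[v,\ga^{n(w)}],
$$
where $w$ runs through representatives of the $\ga$-orbits on the $p$-neighbors of $v$, and $n(w)$ is the length of the orbit.
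All other Hecke operators are polynomials in these.
One has $m_p(e_p)=0$, where
$$
m_2(x)=x(x+1)(x-2),\qquad m_p(x)=x(x^2-1)(x-p)\quad(p\text{ odd}).
$$
Let $\CF_p=\Z\langle T_p,e_p\rangle$ be the free associative algebra.
Hain's Hecke algebra is
$$
\TT=\bigotimes_p\TT_p,\qquad \TT_p=\CF_p/(m_p(e_p)).
$$

Let $\CG_0(p)\subset\CG$ be the closure of $\Ga_0(p)$.
Conjugation by $\diag(p,1)$ extends to a homomorphism $c_p:\CG_0(p)\to\CG$.
The operator on $\Cl(\CG)$ dual to $T_p$ is
\begin{equation}\label{eqDual}
\check T_pf(g)=\sum_h f\left(c_p(h^{-1}g^{n(h)}h)\right),
\end{equation}
where $h$ runs through representatives of the $g$-orbits on $\CG/\CG_0(p)={\mathbb P}^1(\F_p)$ and $n(h)$ is the length of the orbit.
Indeed, both sides are regular in $g$ and they agree on $\Ga$.
The same formula without $c_p$ gives $\check e_p+1$.
The \emph{Adams operators} are $\psi^mf(g)=f(g^m)$.

\subsection{The commutant}
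In this section all groups and vector spaces are taken over $\C$.

\begin{theorem}\label{thmComm}
The torus $\prod_{m=2,4,6,\dots}\G_m$ acts on $\Cl(\CG)$ by ring automorphisms which commute with all Hecke and Adams operators.
No element other than the identity acts as an element of $\MT_{\Cl(\CG)}$.
\end{theorem}

We need two more facts from \cite{HainMod,Hain}.
Put $H_m=\varinjlim_NH^1(\Ga(N),S^m)$.
\begin{enumerate}[\rm (H1)]
\setcounter{enumi}{2}
\item The homomorphism $c_p$, which is induced by $z\mapsto pz$, respects $W$, $M$ and $F$.
It maps $\nu$ to $p\nu$.
\item The summand $H_m\otimes(S^m)^*$ of $H^1(\fu)$ has the $W$-weights $1$ and $m+2$.
Its part $W_1$ is the cuspidal cohomology, that is, the kernel of the restriction to the cusps.
\end{enumerate}
We also use the following theorem of Deligne, see \cite{Schwarz,KP}.
On a finite dimensional vector space, let $\mathsf N$ be a nilpotent operator which preserves a filtration $W$ and has a relative weight filtration $M$.
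Let $Y_M$ be a grading of $M$ which preserves $W$ and satisfies $[Y_M,\mathsf N]=-2\mathsf N$.
Then there is a unique grading $Y$ of $W$ with
$$
[Y,Y_M]=0,\qquad[\mathsf N-\mathsf N_0,\mathsf N_0^+]=0.
$$
Here $\mathsf N_0$ is the component of $\mathsf N$ of $Y$-degree zero, and $(\mathsf N_0,Y_M-Y,\mathsf N_0^+)$ is an ${\mathfrak{sl}}_2$-triple.
By uniqueness, $Y$ is compatible with isomorphisms, direct sums and tensor products, and it does not change when $\mathsf N$ is rescaled.
It is compatible with any morphism $f$, because $\smat10f1$ is an automorphism of the direct sum.

We apply this to $\CO(\CG)$, with $\mathsf N=\ad\nu$ and with $Y_M$ the canonical grading of the mixed Hodge structure $(M,F)$.
We obtain an action of $\G_m$ on $\CG$ which splits $W$.
By (H1) and (H3) it commutes with conjugation by $\sigma_s$ and with every $c_p$.
By (H2) it is trivial on $R$, and
$$
\fu=\prod_{j\ge1}\fu(j),
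$$
where $\fu(j)$ is the part of weight $-j$.
So its group $L$ of fixed points maps isomorphically onto $R$, and $\CG=\CU\rtimes L$.
We identify $L$ with $R=\SL_2\times K$.

\begin{lemma}\label{lemEis}
For every $m\ge1$ there is a closed subspace $V_m\subset\fu(m+2)$ which is stable under $L$ and all $c_p$, and which maps isomorphically onto the part of weight $-m-2$ of $H_1(\fu)$.
\end{lemma}

\prf
The group $G=\GL_2(\Q)^+$ permutes the congruence subgroups, so it acts on the identity component $\varprojlim\CG_N$ of $\CG$.
It is generated by $\Ga$, the scalars and the matrices $\diag(p,1)$, so it preserves $W$.
We get an action $g\mapsto c_g$ of $G$ on the associated graded of $\fu$, which we identify with $\fu$ by the splitting.
In this action $\diag(p,1)$ acts by $c_p$, and $\ga\in\Ga$ acts through its image in $R$.

For $g\in G$ let $\bar g=g/\sqrt{\det g}$, viewed as an element of the factor $\SL_2$ of $L$.
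Then $g^\flat=\Ad(\bar g)^{-1}c_g$ defines an action of $G$ which commutes with $\SL_2$.
On $\Ga$ it is the action through $K$.
Write the $S^m$-isotypical part of $\fu(m+2)$ as $Q\otimes S^m$, so that $g^\flat$ acts on $Q$.
Let $\ell:S^m\to S^m/\nu_0S^m\cong\C$ be the projection.
Let $y\in Q$ be the image under $1\otimes\ell$ of the component of $\nu$ in $Q\otimes S^m$.

Conjugation by $\sigma_s$ fixes $\nu$ and respects the grading, so $\sigma^\flat y=y$.
Likewise $c_p$ multiplies each graded component of $\nu$ by $p$.
As $\ell$ is an eigenvector for the diagonal torus, $y$ is an eigenvector of $\diag(p,1)^\flat$.
Positive scalars act trivially on $Q$, and $(-1)^\flat$ acts by $(-1)^m$.
So the line $\C y$ is stable under the group $B$ of upper triangular matrices in $G$.
Let $E\subset Q$ be the closed span of $Ky$.
Since $\Ga$ is dense in $K$ and $G=\Ga B$, the space $E$ is stable under $G$.
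Hence $V_m=E\otimes S^m$ is stable under $L$ and all $c_p$.

Let $C_m$ be the space of locally constant functions $f$ on $K$ with $f(\kappa\sigma)=f(\kappa)$ and $f(-\kappa)=(-1)^mf(\kappa)$.
The map $\xi\mapsto(\kappa\mapsto\langle\xi,\kappa y\rangle)$ embeds the continuous dual $E^\vee$ in $C_m$.
A class in $H_m$ is represented by a unique cocycle $c$ on $\CU\rtimes\SL_2$ which vanishes on $\SL_2$.
Its restriction to the cusp $\infty$ is given by $\ell(dc(\nu))$.
So the restriction to all cusps is the map
$$
r:H_m\to C_m,\qquad r(c)(\kappa)=\ell\left(dc(\Ad(\kappa)\nu)\right).
$$
It is surjective, since at each level the cokernel lies in the second cohomology with compact supports, which is dual to $(S^m)^{\Ga(N)}=0$.
By (H4), $r$ is bijective on the subspace $H_m'\subset H_m$ of classes for which $dc$ is supported on $\fu(m+2)$.
Such a class is a functional on $Q$, and $r(c)(\kappa)=\langle c,\kappa y\rangle$.
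So the composition
$$
H_m'\to E^\vee\hookrightarrow C_m
$$
is bijective, and hence so is the first map.
By (H4), $H_m'\otimes(S^m)^*$ is the whole part of weight $m+2$ of $H^1(\fu)$.
The lemma follows.
\qed

We now prove Theorem \ref{thmComm}.
The Lie algebra $\fu$ is freely generated by $\fu(1)$, a complement of the closure of $[\fu(1),\fu(1)]$ in $\fu(2)$, and the spaces $V_m$.
Given $(t_2,t_4,\dots)$ in the torus, put $t_m=1$ for odd $m$.
Let $\theta$ be the automorphism of $\fu$ which is the identity on $\fu(1)\oplus\fu(2)$ and multiplication by $t_m$ on $V_m$.
By the lemma it commutes with $L$ and all $c_p$.
Extend it to $\CG=\CU\rtimes L$ by the identity on $L$.
As $c_p$ maps $L\cap\CG_0(p)$ into $L$, we have $\theta c_p=c_p\theta$ on $\CG_0(p)$.
Further, $\theta$ acts trivially on $\CG/\CG_0(p)$.
By (\ref{eqDual}), the map $f\mapsto f\circ\theta$ commutes with $\check T_p$ and $\check e_p$.
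Any automorphism of $\CG$ commutes with the Adams operators.

Suppose that $\theta$ acts on $\Cl(\CG)$ like some $\ph\in\MT_{\CO(\CG)}(\C)$.
By Theorem \ref{thmInner} the two differ by an inner automorphism, so (H1) gives
$$
\theta(\nu)=a\Ad(g)\nu
$$
with $a\in\C^\times$ and $g\in\CG(\C)$.
The spaces $V_m$ map to zero in $H_1(\Ga(N),\C)$, because $\SL_2$ acts trivially on the latter.
So $\theta(\nu)$ and $\nu$ have the same image there, and Proposition \ref{propCusp} (a) shows that $a=1$.
Then the image $s$ of $g$ in $\SL_2$ fixes $\nu_0$, so that $s=\pm\smat1*01$.

Let $m\ge2$ be even.
Then $\ell\circ s=\ell$.
Let $c\in H_m'$ be the class with $r(c)=1$.
It is $K$-invariant, so it extends to a cocycle $\CG\to S^m$ which vanishes on $L$.
The cocycle relation gives $dc(\Ad(g)\nu)=s\,dc(\nu)-\nu_0c(g)$.
Therefore
$$
t_m=\ell(dc(\theta\nu))=\ell(dc(\Ad(g)\nu))=\ell(dc(\nu))=1,
$$
which completes the proof of the theorem.
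\qed

{\bf Question.}
The automorphisms $\theta\ne1$ move the conjugacy class of the line $\C\nu$.
Does the subgroup of the commutant which preserves this class have the Mumford--Tate group as its identity component?

\subsection{Fixed trees}
For a subtree $Y\subset X_p$ we make the free abelian group $\Z[Y]$ on its vertices an $\CF_p$-module by
$$
T_pv=\sum_{w\in Y,\ w\text{ adjacent to }v}w,\qquad e_pv=(\deg_Yv-1)\,v.
$$
For $\ga\in\Ga$ let $X_p^\ga$ be the subtree fixed by $\ga$.
Let $I_p\subset\CF_p$ be the ideal of all elements which annihilate $\Z[X_p^\ga]$ for every $\ga\in\Ga$.
The fixed set $X^\ga$ is the restricted product of the $X_p^\ga$, so $\CF=\bigotimes_p\CF_p$ acts on $\Z[X^\ga]$.

\begin{proposition}\label{propKer}
The annihilator of $\Z\la(\Ga)$ in $\CF$ is the ideal generated by the $I_p$.
So the algebra of operators generated by all $T_p$ and $e_p$ is $\bigotimes_p\CF_p/I_p$.
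\end{proposition}

\prf
Fix $\ga\in\Ga$ and let $\Z$ act on $X$ through $\ga$.
Let $B_\ga$ be the Grothendieck group of finite $\Z$-sets $S$ equipped with an equivariant map $\phi:S\to X$.
It has a basis consisting of the transitive sets.
These correspond to pairs $(n,O)$, where $n=|S|$ and $O=\phi(S)$ is an orbit in $X^{\ga^n}$.
Define $\beta:B_\ga\to\Z\la(\Ga)$ by $\beta(n,O)=[v,\ga^n]$ for any $v\in O$.

Let $S'$ be the set of pairs $(s,w)$, where $s\in S$ and $w$ is a $p$-neighbor of $\phi(s)$.
Let $T_pS$ be the set $S'$ with the map $(s,w)\mapsto w$, and let $(e_p+1)S$ be the set $S'$ with the map $(s,w)\mapsto\phi(s)$.
By definition, $\beta$ intertwines these operators with Hain's.

As for the Burnside ring of $\Z$, see \cite{DS}, we consider the \emph{ghost components}
$$
{\rm gh}_j:B_\ga\to\Z[X^{\ga^j}],\qquad
{\rm gh}_j(S)=\sum_{s\in S\text{ fixed by }j\Z}\phi(s),\qquad j\ge1.
$$
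A pair $(s,w)$ is fixed if and only if both entries are, so ${\rm gh}_j$ commutes with $T_p$ and $e_p$.
We have ${\rm gh}_j(n,O)=0$ for $j<n$, while ${\rm gh}_n(n,O)$ is a nonzero multiple of $\sum_{v\in O}v$.
So the ghost components are jointly injective.
Hence $I_p$ annihilates $B_\ga$.
The image of $\beta$ contains the class of $\ga$, and therefore $I_p$ annihilates $\Z\la(\Ga)$.

For the converse, let $P$ be a finite set of primes and let $a\in\bigotimes_{p\in P}\CF_p$ have nonzero image in $\bigotimes_{p\in P}\CF_p/I_p$.
The rings $\CF_p/I_p$ are torsion-free, and over $\Q$ a tensor product of faithful modules is faithful.
So there are $\ga_p\in\Ga$ and $v_p\in X_p^{\ga_p}$ such that $a(\otimes_pv_p)\ne0$.
Choose $D$ so large that this computation depends only on the intersections of the trees $X_p^{\ga_p}$ with the balls of radius $D$ around the standard vertex.
Put $n=\prod_{p\in P}p^D$.
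Choose $\ga_0\in\Ga$ with $\ga_0\equiv\ga_p\bmod p^D$ for all $p\in P$ and with lower left entry $c\ne0$.
Let
$$
\ga=\ga_0\sigma^{nj},\qquad j\in\Z.
$$
This matrix satisfies the same congruences and has the same lower left entry.
We choose $j$ so that its trace is large and positive.
Let $\eps>1$ be its larger eigenvalue.

The trees $X_p^\ga$ and $X_p^{\ga_p}$ agree on the ball of radius $D$.
Let $v\in X^\ga$ have the components $v_p$ for $p\in P$ and be standard elsewhere.
Then $av=\sum_wn_ww$ is nonzero in $\Z[X^\ga]$.
Using ${\rm gh}_1$, we see that the part of $a[v,\ga]$ supported on classes of trace $\tr\ga$ is $\sum_wn_w[w,\ga]$.
It remains to show that the classes $[w,\ga]$ in this sum are distinct.

Each $w$ is represented by a lattice $\La$ with $n\Z^2\subset\La\subset\Z^2$.
If two such lattices $\La,\La'$ give the same class, then $\La'=g\La$ for some $g\in\GL_2(\Q)^+$ which commutes with $\ga$.
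The matrix $h=ng$ is integral and $\det h\le n^4$.
Multiplying $g$ by a power of $\ga$, we can arrange that the ratio of the eigenvalues $\mu,\mu'$ of $h$ lies between $\eps^{-1}$ and $\eps$.
Then $|\mu|,|\mu'|\le n^2\sqrt\eps$.
Write $h=x+y\ga$ with $x,y\in\Q$.
The lower left entry $cy$ is an integer, and
$$
|cy|=|c|\,\frac{|\mu-\mu'|}{\eps-\eps^{-1}}\le\frac{2|c|\,n^2\sqrt\eps}{\eps-\eps^{-1}}<1
$$
for large $\eps$.
So $y=0$, and the two lattices are homothetic.
\qed

\subsection{The relations}
Fix a prime $p$ and write $T=T_p$ and $e=e_p$.
For $r\ge0$ and parameters $b,x$ let $J_r(b,x)$ be the $\CF_p$-module with basis $v_0,\dots,v_r$ and
$$
Tv_0=xv_0+v_1,\qquad Tv_1=bv_0+v_2,\qquad Tv_j=pv_{j-1}+v_{j+1}\quad(2\le j\le r),
$$
where $v_{r+1}=0$ and only the equations for $Tv_0,\dots,Tv_r$ apply.
For $r\ge1$ we set $ev_r=0$ and $ev_j=pv_j$ for $j<r$.
For $r=0$ we set $ev_0=(p-b)v_0$.

\begin{theorem}\label{thmRel}
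Let $x$ be an indeterminate.
The ideal $I_p$ is the common annihilator of the modules
$$
J_r(p+1,0),\qquad J_r(p,0),\qquad J_r(p,\pm1),\qquad J_r(p-1,x),\qquad r\ge0.
$$
For $p=3$ the module $J_0(2,x)$ is to be omitted.
For $p=2$ the modules $J_1(3,0)$, $J_2(3,0)$ and $J_r(1,x)$ with $r\le2$ are to be omitted.

In particular, the action of $\TT$ on $\Z\la(\Ga)$ is not faithful.
The nonzero elements
$$
T_2\,e_2(e_2-2),\qquad T_p\,e_p(e_p-1)(e_p-p)\quad(p\text{ odd})
$$
act as zero.
\end{theorem}

\prf
Each finite part of a tree $X_p^\ga$ depends only on $\ga$ modulo a power of $p$.
So in the definition of $I_p$ it is enough to consider elements of trace $t\ne\pm2$.
For these the fixed tree is well known; it is the universal form of the volcanoes of \cite{Kohel}.
Let $\CO$ be the maximal order of the \'etale quadratic algebra $\Q_p[\ga]$ and write $\Z_p[\ga]=\Z_p+p^r\CO$.
The $\CO$-stable lattices form a subtree $C$.
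It is a vertex, an edge or a line, according as the algebra is an unramified field, a ramified field or split.
A lattice at distance $j$ from $C$ has the ring of multipliers $\Z_p+p^j\CO$.
So $X_p^\ga$ is the $r$-neighborhood of $C$.

The pair $(C,r)$ is determined by the discriminant $t^2-4$.
It is locally constant on $\Z_p\smallsetminus\{\pm2\}$, so we may let $t$ range over this set.
For odd $p$ the discriminant takes every nonzero value in $p\Z_p$.
This gives the edge with any $r$, and the vertex and the line with any $r\ge1$.
The vertex with $r=0$ always occurs.
The line with $r=0$ needs a unit $u\in\F_p$ with $u\ne u^{-1}$, so it occurs exactly for $p\ge5$.
Now let $p=2$.
Odd $t$ give the vertex with $r=0$, and $t\in4\Z_2$ gives the edge with $r=0$.
For $t\equiv2\bmod4$ the discriminant ranges over the nonzero elements of $32\Z_2$.
This gives the edge with $r\ge1$, and the vertex and the line with $r\ge3$.

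Let $\delta\in\{0,1,2\}$ be the valency of $C$ and put $b=p+1-\delta$.
Orient $X_p^\ga$ away from $C$.
For $w\in C$ let $v_j(w)$ be the sum of the descendants of $w$ in the $j$-th generation.
These vectors span a submodule of $\Q[X_p^\ga]$.
It is $J_r(b,x)$ with the adjacency operator of $C$ substituted for $x$.
This operator has minimal polynomial $x$ for the vertex and $x^2-1$ for the edge.
For the line it satisfies no polynomial.

Next let $w$ be a vertex at distance $i<r$ from $C$, and take a nonzero combination of its children whose coefficients add up to zero.
Replacing each child by the sum of its descendants in a given generation, we obtain a basis of a submodule $J_{r-i-1}(p,0)$.
The submodules of these two kinds span $\Q[X_p^\ga]$.
Every module $J_r(p,0)$ occurs, as one sees by taking for $C$ an edge.
This proves the first assertion.

On all modules of the list, $e$ is diagonal with eigenvalues among the roots of $m_p$.
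The eigenvalue $-1$ occurs only on $J_0(p+1,0)$, where $T=0$.
So the displayed elements lie in $I_p$.
They are nonzero in $\TT$, since they do not vanish under the homomorphism $\TT\to\Z$ which maps every $T_p$ to $1$ and every $e_p$ to $-1$.
\qed

Finally, we show that the action cannot be made faithful by imposing finitely many further relations at a prime.

\begin{theorem}\label{thmFP}
For every prime $p$, the kernel of the action of $\TT_p$ on $\Z\la(\Ga)$ is not finitely generated as a two-sided ideal.
\end{theorem}

\prf
Otherwise $I_p$ is generated by elements of degree at most $D$, for some $D\ge1$.
Let $r=2D+1$.
We claim that every $a\in I_p$ of degree at most $D$ annihilates $J_r(b,0)$ for every $b$.

For $j>D$ the computation of $av_j$ does not use the equations for $Tv_0$ and $Tv_1$.
So it gives the same result as in $J_r(p,0)$, which is zero.
For $j\le D$ it involves only vectors $v_i$ with $i<r$, on which $e$ acts by $p$.
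So $av_j=\bar a(T)v_j$, where the polynomial $\bar a$ arises from $a$ by setting $e=p$.
In $J_r(p,0)$ we have $\bar a(T)v_0=0$, and the vectors $v_0,Tv_0,\dots,T^Dv_0$ are independent.
So $\bar a=0$, and the claim follows.
Hence all of $I_p$ annihilates $J_r(p+2,0)$.

Let $\pi\in\Q[e]$ be a polynomial which takes the value $1$ at $0$ and vanishes at $-1$, $1$ and $p$.
On $J_s(b,x)$ with $s\ge1$ it is the projection onto the line of $v_s$.
Put
$$
h=p^{1-r(r+1)/2}\,\det\left(\pi T^{i+j}\pi\right)_{0\le i,j\le r}\ \in\ \CF_p\otimes\Q,
$$
where the products in the determinant are taken in any fixed order.
The Hankel determinant of the moments of a tridiagonal matrix at an end vertex is $\beta_1^r\beta_2^{r-1}\cdots\beta_r$.
Here $\beta_i$ is the product of the $i$-th pair of off-diagonal entries, counted from that end.
For $J_s(b,x)$ we have $\beta_i=p$ for $i<s$, $\beta_s=b$ and $\beta_i=0$ for $i>s$.
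So $h$ acts on $J_s(b,x)$ as
$$
0\quad\text{if }s<r,\qquad b\pi\quad\text{if }s=r,\qquad p\pi\quad\text{if }s>r.
$$
This also holds for $s=0$, where the matrix of moments has rank at most one.
By Theorem \ref{thmRel}, a nonzero integer multiple of
$$
h\,(h-p+1)(h-p)(h-p-1)
$$
lies in $I_p$.
It does not annihilate $J_r(p+2,0)$, which is a contradiction.
\qed

\end{document}
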